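\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Almost complex structures, turnings and quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
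\maketitle

\begin{abstract}
We give an algorithm which decides whether a closed smooth manifold, of any dimension, admits an almost complex structure. It rests on an extension of Wu's equation $c_1^2 = 2\chi + 3\sigma$ to all dimensions divisible by $4$. After a non-linear change of variables, the existence problem asks whether the intersection form on $H^{4*+2}(M;\Q)$ represents a given number, subject to congruences.

When this form is indefinite of rank at least $4$, we show that existence is equivalent to one congruence for the top Chern number, whose modulus depends only on the dimension. This parallels the mod~$4$ criterion of Crowley, Nagy, Sims and Yang for turning vector bundles.

Two neighbouring problems are undecidable: the existence of a complex structure on a turnable rank-$2k$ bundle over a $2k$-complex, for each even $k$, and the existence of an almost quaternionic structure on a closed $16$-manifold.
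\end{abstract}

\section{Introduction} \label{s:intro}
Let $M$ be a closed, connected, oriented smooth manifold of dimension $2k$. An \emph{almost complex structure} on $M$ is a complex structure on $TM$, which we always require to induce the given orientation. The \emph{existence problem} is to determine whether $M$ has such a structure. It goes back to Ehresmann and Hopf, see \cite{e50}, and it precedes every question about complex or symplectic structures on $M$.

Two weaker conditions are easier to test. A bundle is \emph{stably complex} if its sum with some trivial bundle has a complex structure. Following Crowley, Nagy, Sims and Yang \cite{cnsy}, it is \emph{turnable} if a path of automorphisms joins the identity to minus the identity. Such a path orients the bundle, and an oriented bundle is \emph{positive-turnable} if it has a path inducing its own orientation. Over finite complexes, \cite{cnsy} establishes the implications
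\[ \text{complex} \implies \text{turnable} \implies \text{stably complex} \]
and shows that neither can be reversed. For $k$ even, it also shows that $TM$ is positive-turnable exactly when some stable complex structure $V$ satisfies $\int c_k(V) \equiv \chi(M)$ mod~$4$. Here $\int$ denotes evaluation on the fundamental class.

By theorems of Sutherland \cite{s65} and Thomas \cite{t67}, the condition for an almost complex structure is the equality
\begin{equation} \label{eq:thomas}
\int c_k(V) = \chi(M).
\end{equation}
This is not a finite test. The classes $V$ form a coset of a finitely generated abelian group, on which $\int c_k$ is a polynomial of degree up to $k$. So \eqref{eq:thomas} is a Diophantine equation whose degree and number of variables are both unbounded. For odd $k$ it is known to reduce to a congruence. For even $k$ it has been analysed in dimensions $4$ and $8$ \cite{w52, hh58, h70, mg00} and for special families, such as highly connected manifolds \cite{y12} and connected sums of projective spaces \cite{gk19}. As far as we know, no general procedure for solving it has been given. Our first result provides one.

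\begin{theorem} \label{t:alg}
There is an algorithm which decides whether a closed oriented smooth manifold admits an almost complex structure.
\end{theorem}

There is no restriction on the dimension or on the fundamental group. The form of the input is specified in Section~\ref{s:alg}. We make no claim about running time.

\subsection{Wu's equation in higher dimensions}
Suppose that $k$ is even. We set
\[ N(M) := \bigoplus_{j \text{ odd}} H^{2j}(M;\Q), \qquad P(M) := \sqrt{1 - p_1(M) + p_2(M) - \cdots}, \]
where square roots are taken in rational cohomology and have constant term $1$. By Poincar\'e duality, $q(\kappa) := \int \kappa^2$ is a non-degenerate quadratic form on $N(M)$. We write $(\beta^+, \beta^-)$ for its signature and $\beta = b_2 + b_6 + b_{10} + \cdots$ for its rank. A stable complex structure $V$, with conjugate $\ol V$ and total Chern class $c(V)$, has a \emph{characteristic vector}
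\[ \kappa(V) := \sqrt{c(V)} - \sqrt{c(\ol V)} \in N(M). \]
Let $\cC(M) \subseteq N(M)$ be the set of these vectors.

\begin{theorem} \label{t:wu}
Let $k$ be even. The set $\cC(M)$ is a finite union of cosets of a lattice in $N(M)$. The manifold $M$ admits an almost complex structure if and only if some $\kappa \in \cC(M)$ satisfies
\begin{equation} \label{eq:wu}
\int \kappa^2 = 2\chi(M) - 2\int P(M).
\end{equation}
The solutions correspond bijectively to the rational total Chern classes of the almost complex structures on $M$.
\end{theorem}

In dimension $4$ we have $\kappa = c_1$, and \eqref{eq:wu} is Wu's equation $c_1^2 = 2\chi + 3\sigma$. In dimension $8$ we have $\kappa = c_1 + (c_3 - \frac12 c_1c_2 + \frac18 c_1^3)$. In general $\kappa$ is far from linear in $V$, but the change of variables is a polynomial map with a polynomial inverse, so it turns integrality conditions into congruences. Theorem~\ref{t:alg} then follows from Siegel's theorem that a single quadratic Diophantine equation is decidable.

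\subsection{Congruence criteria and turnings}
For most manifolds the quadratic equation can be removed as well. The form $q$ is indefinite as soon as $b_{2j}(M) \neq 0$ for some odd $j \neq k/2$. In particular this holds if $k \geq 4$ and $b_2(M) \neq 0$.

\begin{theorem} \label{t:cong}
Let $k$ be even and suppose that $q$ is indefinite and $\beta \geq 4$.
\begin{compactenum}[a)]
\item $M$ admits an almost complex structure if and only if it has a stable complex structure $V$ with
\[ \int c_k(V) \equiv \chi(M) \mod (2 \cdot k!)^4. \]
In this case the almost complex structures on $M$ have infinitely many different rational Chern classes.
\item If $\min(\beta^+, \beta^-) \geq 4 \cd\kern0pt k!$, then the modulus can be replaced by $4(k-2)!$.
\end{compactenum}
\end{theorem}

We do not expect the modulus in a) to be optimal. The one in b) is optimal for $k \equiv 2$ mod~$4$, and otherwise it is within a factor of $2$ of optimal; see Example~\ref{e:sharp}. Some hypothesis on $q$ is needed: if $\beta = 0$ then \eqref{eq:wu} forces the equality $\chi = \int P$, and if $q$ is definite it forces an inequality.

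Turnability and almost complexity are therefore usually governed by congruences for the same number, with different moduli. The difference disappears after blowing up.

\begin{corollary} \label{c:blow}
Let $k \geq 4$ be even and let $M$ be stably complex. The following are equivalent:
\begin{compactenum}[a)]
\item $TM$ is positive-turnable;
\item $\chi(M) \equiv (-1)^{k/2}\sigma(M)$ mod~$4$;
\item $M \,\sharp\, r\,\ol{\C P^k}$ admits an almost complex structure for all sufficiently large $r$.
\end{compactenum}
\end{corollary}

\subsection{Undecidable problems}
Theorem~\ref{t:alg} is not an instance of a general principle. Extension problems outside the stable range tend to be undecidable, by work of \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{ckmvw} and of Manin \cite{m23}. Manin and Weinberger \cite{mw} proved the same for certain immersion problems. We use their strategy of encoding Diophantine equations in cup products to obtain the following result. Recall that an \emph{almost quaternionic structure} on a $4m$-manifold is a reduction of its structure group to $Sp_m \cdot Sp_1$.

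\begin{theorem} \label{t:undec}
\hfill
\begin{compactenum}[a)]
\item For each even $k$, no algorithm decides whether a stably trivial, turnable rank-$2k$ bundle over a finite $2k$-dimensional complex admits a complex structure.
\item No algorithm decides whether a closed, $3$-connected, stably parallelisable $16$-manifold admits an almost quaternionic structure.
\end{compactenum}
\end{theorem}

Turnability itself is decidable for all bundles over finite complexes; see Proposition~\ref{p:turn}. So no computable invariant can separate the complex bundles from the turnable ones, even in the range of dimensions studied in \cite{cnsy}.

\subsection*{Organisation}
Section~\ref{s:wu} describes the Chern classes of stable complex structures and proves Theorem~\ref{t:wu}. Section~\ref{s:alg} gives the algorithm. Section~\ref{s:cong} proves Theorem~\ref{t:cong} and Corollary~\ref{c:blow}, and Section~\ref{s:undec} proves Theorem~\ref{t:undec}.

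\section{Stable complex structures and their Chern classes} \label{s:wu}
In this section we first recall how the top Chern class detects complex structures and turnings. We then make the change of variables on which the paper depends.

\subsection{The top Chern class}
Let $B$ be a connected finite complex and let $r \colon \wt K(B) \to \wt{KO}(B)$ be realification. For an oriented rank-$2k$ bundle $E \to B$ put
\[ \cS(E) := \{ V \in \wt K(B) \mid r(V) = [E] - 2k \}, \qquad A(B) := \ker(r). \]
Thus $\cS(E)$ is either empty or a coset of $A(B)$. We only need the $K$-theory class of a stable complex structure, so we refer to the elements of $\cS(E)$ as stable complex structures.

\begin{lemma}[{\cite{s65}, \cite[Theorem 1.7]{t67}}] \label{l:thomas}
Suppose that $\dim B \leq 2k$ and that $H^{2k}(B;\Z)$ is torsion free.
\begin{compactenum}[a)]
\item Stably isomorphic oriented rank-$2k$ bundles over $B$ with the same Euler class are isomorphic as oriented bundles.
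\item A class $V \in \cS(E)$ comes from a complex structure on $E$ inducing its orientation if and only if $c_k(V) = e(E)$.
\end{compactenum}
\end{lemma}

\begin{proof}
After composing with a reflection of a trivial summand, we may assume that the stable isomorphism preserves orientations. The only obstruction to destabilising it lies in $H^{2k}(B;\pi_{2k}(SO/SO_{2k})) = H^{2k}(B;\Z)$, and twice this obstruction is the difference of the Euler classes. This proves a). Every $V$ is represented by a complex bundle of rank $k$, whose Euler class is $c_k(V)$, so b) follows.
\end{proof}

\begin{theorem}[{\cite[Theorems 6.1 and 6.2]{cnsy}}] \label{t:cnsy}
Let $B$ be as in Lemma~\ref{l:thomas} and let $k$ be even. Then $E$ is positive-turnable if and only if $c_k(V) \equiv e(E)$ mod~$4$ for some $V \in \cS(E)$.
\end{theorem}

From now on Chern classes are rational. Define $N(B)$ and $P(E)$ as in the introduction, and define a homomorphism
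\[ \lambda \colon \wt K(B) \to N(B), \qquad \lambda(x) := \sum_{j \text{ odd}} (j-1)!\, \ch_j(x). \]

\begin{lemma} \label{l:exp}
\hfill
\begin{compactenum}[a)]
\item $\Lambda := \lambda(A(B))$ is a lattice of full rank in $N(B)$.
\item If $V \in \cS(E)$, then $c(V) = P(E)\, e^{\lambda(V)}$ and $c(\ol V) = P(E)\, e^{-\lambda(V)}$.
\end{compactenum}
\end{lemma}

\begin{proof}
For each $y \in \wt K(B)$ we have $y - \ol y \in A(B)$ and $\lambda(y - \ol y) = 2\lambda(y)$. Since $\wt K(B)$ is finitely generated and $\ch$ is a rational isomorphism, a) follows.

For b) we use $\log c(V) = \sum_{j \geq 1} (-1)^{j-1}(j-1)!\,\ch_j(V)$. The terms with $j$ odd add up to $\lambda(V)$, and conjugation changes their sign. The terms with $j$ even add up to $\frac12 \log c(V + \ol V) = \frac12 \log c(E \otimes \C) = \log P(E)$.
\end{proof}

\begin{definition}
For a closed connected oriented $2k$-manifold $M$, write $\cS(M) := \cS(TM)$ and
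\[ \cE(M) := \Bigl\{ \int c_k(V) \Bigm| V \in \cS(M) \Bigr\} \subseteq \Z. \]
We say that $\cE(M)$ has \emph{period} $m$ if it is a union of residue classes modulo $m$.
\end{definition}

By Lemma~\ref{l:thomas}, $M$ is almost complex if and only if $\chi(M) \in \cE(M)$. By Lemma~\ref{l:exp}, for any $V_0 \in \cS(M)$ the set $\cE(M)$ is the image of $\lambda(V_0) + \Lambda$ under the polynomial
\[ F \colon N(M) \to \Q, \qquad F(\lambda) := \int P(M)\, e^{\lambda}. \]
The following observation is classical.

\begin{lemma} \label{l:odd}
If $k$ is odd, then $\cE(M)$ has period $2(k-1)!$.
\end{lemma}

\begin{proof}
Let $y$ be the pull-back of a generator of $\wt K(S^{2k})$ along a map of degree one. Then $\lambda(y - \ol y)$ is $\pm 2(k-1)!$ times the orientation class. Adding $y - \ol y$ to $V$ therefore changes $\int c_k(V)$ by this amount.
\end{proof}

\subsection{Characteristic vectors}
Let $k$ be even and abbreviate $N = N(M)$ and $P = P(M)$. Define
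\[ \Psi \colon N \to N, \qquad \Psi(\lambda) := 2P^{1/2}\sinh(\lambda/2). \]
The power series is a polynomial because elements of $N$ are nilpotent. It takes values in $N$ because $\sinh$ is odd and $P^{1/2}$ lies in degrees divisible by $4$. For the same reasons, $\Psi$ has the polynomial inverse
\[ \Psi^{-1}(\kappa) = 2\operatorname{arsinh}\bigl(P^{-1/2}\kappa/2\bigr). \]
By Lemma~\ref{l:exp}, $\kappa(V) = \Psi(\lambda(V))$ for $V \in \cS(M)$.

\begin{lemma} \label{l:quad}
There is an identity of polynomials $q(\Psi(\lambda)) = 2F(\lambda) - 2\int P$.
\end{lemma}

\begin{proof}
We have $\Psi(\lambda)^2 = 4P\sinh^2(\lambda/2) = 2P\cosh\lambda - 2P$. The class $P\sinh\lambda$ lies in $N$, so it has no component in degree $2k$. Hence $\int P\cosh\lambda = \int Pe^\lambda = F(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wu}]
If $\cS(M)$ is empty, then so is $\cC(M)$ and there is nothing to prove. Otherwise fix $V_0 \in \cS(M)$ and use a basis of $\Lambda$ to identify $N$ with $\Q^\beta$. The map $\Theta(z) := \Psi(\lambda(V_0) + z)$ is a polynomial automorphism of $\Q^\beta$, and $\cC(M) = \Theta(\Z^\beta)$.

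Let $a$ be a common denominator of the coefficients of $\Theta$, so that $\cC(M) \subseteq \frac1a\Z^\beta$. Let $b$ be a common denominator of the coefficients of $w \mapsto \Theta^{-1}(w/a)$. For $w \in \Z^\beta$, the vector $w/a$ lies in $\cC(M)$ exactly when $\Theta^{-1}(w/a)$ is integral, and this depends only on $w$ modulo $b$. So $\cC(M)$ is a finite union of cosets of $\frac ba \Z^\beta$.

By Lemma~\ref{l:quad}, $\kappa(V)$ satisfies \eqref{eq:wu} if and only if $\int c_k(V) = \chi(M)$. By Lemma~\ref{l:thomas}, this happens if and only if $V$ comes from an almost complex structure. Finally, $\kappa(V)$ and $c(V) = Pe^{\lambda(V)}$ determine each other.
\end{proof}

\section{The algorithm} \label{s:alg}
In this section we check that the data in Theorem~\ref{t:wu} can be computed. A bundle over a finite simplicial complex is given by a semialgebraic map to a Grassmannian, defined over the real algebraic numbers. A closed smooth manifold is given by a triangulation together with its tangent bundle in this form. These data can be extracted from a description of the manifold as a non-singular real algebraic set; see \cite{mw} for a discussion of such encodings.

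The next lemma is folklore.

\begin{lemma} \label{l:eff}
Given a connected finite simplicial complex $X$, one can compute finite presentations of $\wt K(X)$ and $\wt{KO}(X)$ whose generators are explicit virtual bundles. One can also express any given bundle in terms of the generators, and compute $r$ and $\ch$.
\end{lemma}

\begin{proof}
Every bundle over a compact polyhedron is isomorphic to a semialgebraic one, and isomorphic semialgebraic bundles are semialgebraically isomorphic \cite[\S 12.7]{bcr}. By Tarski's theorem the data may be taken over the real algebraic numbers, and one can test whether given data define a bundle or an isomorphism. We can therefore list all virtual bundles and all valid equations between their classes. Any class or equation which is known to exist can then be found by searching these lists.

We compute $\wt K(\Sigma^i X)$, for all $i \geq 0$, by starting with a maximal tree and adding one simplex at a time. If $X = X' \cup e^n$, there is an exact sequence
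\[ \wt K(\Sigma^{i+1}X') \to \wt K(S^{n+i}) \to \wt K(\Sigma^i X) \to \wt K(\Sigma^i X') \to \wt K(S^{n+i-1}). \]
The groups for $X'$ are known by induction, and those of spheres have explicit generators \cite{abs}. A search evaluates the first and last maps on generators. Linear algebra then gives presentations of the cokernel of the first map and the kernel of the last. Further searches lift the generators of the kernel to $\wt K(\Sigma^i X)$, and find the element of the cokernel given by each relation. This yields a presentation of $\wt K(\Sigma^i X)$. The argument for $\wt{KO}$ is identical.

A search expresses any bundle in terms of the generators, and in particular computes $r$. Chern classes are computed from simplicial approximations to classifying maps.
\end{proof}

\begin{theorem}[Siegel \cite{s72}; see also \cite{gs81}] \label{t:siegel}
There is an algorithm which decides whether a polynomial of degree at most $2$ with integer coefficients, in any number of variables, has an integral zero.
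\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
We may assume that $M$ is connected and of dimension $2k$. By Lemma~\ref{l:eff} we can decide whether $\cS(M)$ is empty, in which case $M$ is not almost complex. Otherwise we find $V_0 \in \cS(M)$ and generators of $A(M)$. We then compute the ring $H^*(M;\Q)$, the class $P = \sqrt{c(V_0)c(\ol V_0)}$ and a basis of $\Lambda$.

If $k$ is odd, consider the integer-valued polynomial $z \mapsto F(\lambda(V_0) + z)$ on $\Lambda$. Its degree is at most $k$, so it has integer coefficients after multiplication by $k!$. Its value modulo $2(k-1)!$ thus depends only on $z$ modulo $2(k-1)!\,k!$. By Lemma~\ref{l:odd}, finitely many evaluations decide whether $\chi(M) \in \cE(M)$.

If $k$ is even, the proof of Theorem~\ref{t:wu} lists the cosets which make up $\cC(M)$. On each coset, \eqref{eq:wu} is a single quadratic equation in integer variables, and we apply Theorem~\ref{t:siegel}.
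\end{proof}

\begin{remark}
Neither this proof nor the proof of Theorem~\ref{t:wu} uses Poincar\'e duality. Both apply to any oriented rank-$2k$ bundle over a $2k$-complex $B$ with $H^{2k}(B;\Z) \cong \Z$, with the Euler number in place of $\chi$.
\end{remark}

For comparison we record the corresponding fact about turnings.

\begin{proposition} \label{p:turn}
There is an algorithm which decides whether an oriented bundle $E$ of even rank over a finite complex $B$ is turnable.
\end{proposition}

\begin{proof}
As in \cite[\S 5]{cnsy}, consider the mapping tori of the automorphisms $1$ and $-1$ of $E$, which are oriented bundles over $B \times S^1$. An isomorphism between them is a path $g_t$ of automorphisms of $E$ with $g_1 = -g_0$, and then $g_tg_0^{-1}$ is a turning. Conversely, a turning gives such an isomorphism. So we must decide whether two maps from $B \times S^1$ to an oriented Grassmannian are homotopic. Filakovsk\'y and Vok\v{r}\'inek \cite{fv20} give an algorithm which does this for maps from a finite complex to any simply connected finite complex.
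\end{proof}

\section{The congruence criteria} \label{s:cong}
Throughout this section $k$ is even and $M$ is a closed, connected, oriented, stably complex $2k$-manifold. We use duality in $K$-theory to find variables in which $\int c_k$ is linear, and deduce that $\cE(M)$ is periodic.

\subsection{Dual families of $K$-theory classes}
For odd $j \leq k/2$ put
\[ m_j := 4\,(j-1)!\,(k-j-1)!, \qquad
w_j := \begin{cases} b_{2j}(M) & j < k/2, \\ \min(b^+, b^-) & j = k/2, \end{cases} \]
where $(b^+, b^-)$ is the signature of the intersection form on $H^k(M;\Q)$. Then $m_j$ divides $4(k-2)!$, and $\sum_j w_j = \min(\beta^+, \beta^-)$.

\begin{lemma} \label{l:dual}
Let $V \in \cS(M)$, let $j \leq k/2$ be odd and put $w = w_j$. There are classes $x_1, \dots, x_w, y_1, \dots, y_w \in A(M)$, integers $a_1, \dots, a_w$ and an integer-valued polynomial $g$ of degree at most $k$ such that
\begin{equation} \label{eq:linear}
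F\Bigl(\lambda(V) + \sum_i s_i\lambda(x_i) + \sum_i t_i\lambda(y_i)\Bigr) = g(s) + \sum_i t_i\,(a_i + m_js_i)
\end{equation}
as polynomials in $s$ and $t$. In particular $g(0) = \int c_k(V)$.
\end{lemma}

\begin{proof}
Since $M$ is stably complex, it satisfies Poincar\'e duality in $K$-theory. Together with the universal coefficient theorem, this shows that the pairing $(x,y) \mapsto \int \ch(x)\ch(y)\mathrm{Td}(V)$ on $K^0(M)/\text{torsion}$ is unimodular. Let $K_i$ be the sublattice on which $\ch_0, \dots, \ch_{i-1}$ vanish. It is a direct summand, and rational Poincar\'e duality shows that its orthogonal complement is $K_{k-i+1}$. Hence
\[ K_j/K_{j+1} \times K_{k-j}/K_{k-j+1} \to \Z, \qquad (x,y) \mapsto \int \ch_j(x)\,\ch_{k-j}(y), \]
is a perfect pairing of lattices of rank $b_{2j}(M)$.

If $j < k/2$, choose $x_i' \in K_j$ and $y_i' \in K_{k-j}$ representing dual bases. If $j = k/2$, then $K_j/K_{j+1}$ is a unimodular lattice of signature $(b^+, b^-)$. By the classification of indefinite unimodular lattices \cite[Ch.\ V]{serre}, it has a totally isotropic direct summand of rank $w$. In this case let the $y_i'$ represent a basis of that summand, and let the $x_i'$ represent dual vectors.

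Put $x_i := x_i' - \ol{x_i'}$ and $y_i := y_i' - \ol{y_i'}$. Then $\lambda(x_i)$ lies in degrees at least $2j$ and $\lambda(y_i)$ lies in degrees at least $2k-2j$. Moreover
\[ \int \lambda(x_i)\lambda(y_l) = m_j\delta_{il}, \qquad \lambda(y_i)\lambda(y_l) = 0. \]
Write $\xi = \sum s_i\lambda(x_i)$ and $\eta = \sum t_i\lambda(y_i)$. Since $\eta^2 = 0$ and $\xi\eta$ lies in the top degree, the left side of \eqref{eq:linear} equals
\[ \int c(V)\,e^{\xi}\,(1 + \eta) = \int c(V)\,e^{\xi} + \int c(V)\,\eta + \int \xi\eta. \]
We take $g(s) := \int c(V)e^\xi$ and $a_i := \int c(V)\lambda(y_i)$. These have the required integrality, because the left side of \eqref{eq:linear} is a Chern number whenever $s$ and $t$ are integral.
\end{proof}

\subsection{A local-global principle}
We write $v_p$ for the $p$-adic valuation. The first step is to solve the equation at each prime.

\begin{lemma} \label{l:local}
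Let $g$ be an integer-valued polynomial of degree at most $k$ in one variable. Let $a, m, n$ be integers with $m \neq 0$ and $n \equiv g(0)$ mod $(k!\,m)^2$. Then $g(s) + t(a + ms) = n$ has a solution in $\Z_p$ for every prime $p$.
\end{lemma}

\begin{proof}
Put $m' = k!\,m$, $n' = n - g(0)$ and $e = v_p(m')$, so that $v_p(n') \geq 2e$. The polynomial $G(z) := g(k!\,z) - g(0)$ has integer coefficients and no constant term. It suffices to solve
\[ G(z) + t(a + m'z) = n'. \]
If $v_p(a) \leq 2e$, take $z = 0$ and solve for $t$. If $v_p(G'(0)) < e$, take $t = 0$ and find $z$ by Hensel's lemma. In the remaining case take $z = p^e$. Then $v_p(a + m'z) = 2e$ and $v_p(n' - G(z)) \geq 2e$, so we can again solve for $t$.
\end{proof}

The second step is a form of strong approximation for quadrics; compare \cite[Ch.\ 9, Theorem 1.5]{cassels}. We include a proof, as we also need to represent $0$ and the isotropic case is elementary.

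\begin{lemma} \label{l:global}
Let $q$ be a non-degenerate isotropic quadratic form on $\Q^\beta$ with $\beta \geq 4$, and let $n \in \Q$. For each prime $p$ let $\cC_p \subseteq \Q_p^\beta$ be open, with $\cC_p = \Z_p^\beta$ for all but finitely many $p$. If $q = n$ has a solution in every $\cC_p$, then it has infinitely many rational solutions which lie in every $\cC_p$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by a rational linear change of coordinates, so we may assume that $q(x,y,z) = xy + q'(z)$ with $z \in \Q^{\beta-2}$. Let $\Sigma$ be a finite set of primes containing $2$, such that for $p \notin \Sigma$ we have $\cC_p = \Z_p^\beta$, $n \in \Z_p$ and $q'$ unimodular over $\Z_p$.

For $p \in \Sigma$ choose a solution $(x_p, y_p, z_p) \in \cC_p$. We claim that we can arrange $x_p \neq 0$. With $b(z,v) := q'(z+v) - q'(z) - q'(v)$, the map
\[ (x,y,z) \mapsto (x - b(z,v) - y\,q'(v),\; y,\; z + yv) \]
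preserves $q$ for every $v$. If $x_p = 0$ and $(y_p, z_p) \neq 0$, a suitable small $v$ makes the first coordinate non-zero. If $(x_p, y_p, z_p) = 0$, we simply replace $x_p$ by a small non-zero number. This proves the claim.

By Dirichlet's theorem there are infinitely many primes $\ell \notin \Sigma$ for which
\[ x := \ell \prod_{p \in \Sigma} p^{v_p(x_p)} \]
is as close as we wish to $x_p$ for all $p \in \Sigma$. A non-degenerate form of rank at least $2$ over $\mathbb{F}_\ell$ represents every element, where we allow the zero vector. So by the Chinese remainder theorem there is a rational vector $z$ which is integral outside $\Sigma$, is close to $z_p$ for $p \in \Sigma$, and satisfies $q'(z) \equiv n$ mod~$\ell$. Then $y := (n - q'(z))/x$ is integral outside $\Sigma$ and close to $y_p$ for $p \in \Sigma$. Hence $(x,y,z)$ is a solution lying in every $\cC_p$, and different primes $\ell$ give different solutions.
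\end{proof}

\begin{theorem} \label{t:period1}
If $q$ is indefinite and $\beta \geq 4$, then $\cE(M)$ has period $(2 \cdot k!)^4$. Each element of $\cE(M)$ is attained by infinitely many rational total Chern classes.
\end{theorem}

\begin{proof}
Let $V \in \cS(M)$ and let $n \equiv \int c_k(V)$ mod $(2 \cdot k!)^4$. Identify $N$ with $\Q^\beta$ using a basis of $\Lambda$, and put
\[ \cC_p := \Psi(\lambda(V) + \Z_p^\beta) \subseteq \Q_p^\beta. \]
As $\Psi$ is a polynomial automorphism over $\Q$, each $\cC_p$ is open, and $\cC_p = \Z_p^\beta$ for almost all $p$. A rational vector lies in $\cC(M)$ if and only if it lies in every $\cC_p$.

Since $q$ is indefinite, $w_j \geq 1$ for some $j$, and $q$ is isotropic. Restrict \eqref{eq:linear} to the variables $s_1$ and $t_1$. The number $(k!\,m_j)^2$ divides $(2 \cdot k!)^4$, so Lemma~\ref{l:local} shows that $F = n$ has a solution in $\lambda(V) + \Z_p^\beta$ for every $p$. By Lemma~\ref{l:quad}, the equation $q = 2n - 2\int P$ then has a solution in every $\cC_p$. By Lemma~\ref{l:global} it has infinitely many solutions in $\cC(M)$. Each is the characteristic vector of a stable complex structure with top Chern number $n$.
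\end{proof}

\subsection{Manifolds with large Betti numbers}
With more variables we can reduce the period. The counting argument below is a standard variant of Chevalley's theorem; compare \cite{afk}.

\begin{theorem} \label{t:period2}
If $w_j \geq k\,m_j$ for some odd $j \leq k/2$, then $\cE(M)$ has period $m_j$.
\end{theorem}

\begin{proof}
Fix $V \in \cS(M)$, write $m = m_j$ and $w = w_j$, and use the notation of Lemma~\ref{l:dual}. It is enough to find $s \in \Z^w$ such that
\begin{equation} \label{eq:s}
g(s) \equiv g(0) \bmod m \qquad \text{and} \qquad \gcd\nolimits_i(a_i + ms_i) \text{ divides } m.
\end{equation}
Indeed, varying $t$ in \eqref{eq:linear} then gives every element of $\int c_k(V) + m\Z$.

Let $p$ be a prime with $e := v_p(m) > 0$. We first find $s$ with
\[ g(s) \equiv g(0) \bmod p^e \qquad \text{and} \qquad v_p(a_i + ms_i) \leq e \text{ for some } i. \]
If some $v_p(a_i) \leq e$, take $s = 0$. Otherwise the second condition holds for every non-zero $s \in \{0,1\}^w$. Consider the integer-valued polynomial
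\[ h(s) := \binom{g(s) - g(0) - 1}{p^e - 1}. \]
By Lucas's theorem, $h(s) \not\equiv 0$ mod~$p$ exactly when $g(s) \equiv g(0)$ mod~$p^e$. The degree of $h$ is at most $k(p^e - 1) < w$, so each of its monomials omits a variable. Therefore
\[ \sum_{s \in \{0,1\}^w} (-1)^{s_1 + \dots + s_w}\, h(s) = 0. \]
Since $h(0) = \pm 1$, some non-zero $s \in \{0,1\}^w$ has $h(s) \not\equiv 0$ mod~$p$, as required.

The two conditions at $p$ depend only on $s$ modulo a power of $p$. By the Chinese remainder theorem they hold at all primes dividing $m$, for all $s$ in some residue class modulo a power of $m$. Within this class choose $s_1$ with $a_1 + ms_1 \neq 0$. Then choose $s_2$ so that every common prime factor of $a_1 + ms_1$ and $a_2 + ms_2$ divides $m$. The resulting vector satisfies \eqref{eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cong}]
If $M$ is not stably complex there is nothing to prove. Otherwise, part a) follows from Theorem~\ref{t:period1} and Lemma~\ref{l:thomas}. For b), there are at most $k-1$ odd numbers $j \leq k/2$. So $\sum_j w_j \geq 4 \cdot k!$ implies that some $w_j \geq k \cdot 4(k-2)! \geq k\,m_j$. As $m_j$ divides $4(k-2)!$, the result follows from Theorem~\ref{t:period2}.
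\end{proof}

\begin{example} \label{e:sharp}
Let $M$ be a connected sum of $r \geq 1$ copies of $S^2 \times S^{2k-2}$. It is stably parallelisable, and it is a complex of the type considered in Section~\ref{ss:bundles}. Formula \eqref{eq:bilinear} there gives $\cE(M) = 4(k-2)!\,\Z$ if $k \equiv 2$ mod~$4$, and $\cE(M) = 2(k-2)!\,\Z$ if $k \equiv 0$ mod~$4$. So no smaller period is possible, however large $r$ is.
\end{example}

\subsection{Turnings and blow-ups}
We need a congruence due to Hirzebruch: for every $V \in \cS(M)$,
\begin{equation} \label{eq:hirz}
\int c_k(V) \equiv (-1)^{k/2}\sigma(M) \mod 4.
\end{equation}
To recall the reason, the $\chi_y$-genus $\sum_{i=0}^k \chi^i y^i$ of $(M,V)$ has integer coefficients with $\chi^i = \chi^{k-i}$. Its values at $y = -1$ and $y = 1$ are $\int c_k(V)$ and $\sigma(M)$ \cite{h66}. The two sides of \eqref{eq:hirz} thus differ by $2\sum_{i<k/2} \bigl((-1)^i - (-1)^{k/2}\bigr)\chi^i$.

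\begin{proof}[Proof of Corollary~\ref{c:blow}]
Conditions a) and b) are equivalent by Theorem~\ref{t:cnsy} and \eqref{eq:hirz}. Put $M_r := M \,\sharp\, r\,\ol{\C P^k}$, so that $\chi(M_r) = \chi(M) + r(k-1)$ and $\sigma(M_r) = \sigma(M) - r$. Since $k - 1 \equiv -(-1)^{k/2}$ mod~$4$, applying \eqref{eq:hirz} to $M_r$ shows that c) implies b).

Now assume b) and choose $V \in \cS(M)$, so that $\int c_k(V) \equiv \chi(M)$ mod~$4$. Let $L$ be the Hopf bundle over $\C P^k$. The stable complex structure $(k+1-i)L + i\ol L$ has top Chern number $(-1)^i(k+1-2i)$ for $0 \leq i \leq k+1$. Taking $i = 1, 3$ and reversing the orientation, we see that $\cE(\ol{\C P^k})$ contains $k-1$ and $k-5$. Top Chern numbers add under connected sum, so
\[ \int c_k(V) + r(k-1) - 4i \in \cE(M_r) \qquad \text{for } 0 \leq i \leq r. \]
For large $r$, one of these numbers is congruent to $\chi(M_r)$ modulo $(2 \cdot k!)^4$. Since $k \geq 4$ and $b_2(M_r) \geq 2$, Theorem~\ref{t:cong} applies to $M_r$ and gives c).
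\end{proof}

\section{Undecidability} \label{s:undec}
By the negative solution of Hilbert's tenth problem \cite{mat}, no algorithm decides whether a finite system of equations of degree at most $2$, with integer coefficients, has an integral solution. We call such a system a \emph{quadratic system}, and in this section we reduce its solvability to each of the problems in Theorem~\ref{t:undec}.

\subsection{Complex structures on turnable bundles} \label{ss:bundles}
A quadratic system in $z_1, \dots, z_n$ is equivalent to a system of bilinear equations
\begin{equation} \label{eq:system}
\sum_{i,j=0}^n a^l_{ij}\,\xi_i\eta_j = b_l, \qquad l = 1, \dots, L.
\end{equation}
Indeed, the equations $\xi_0\eta_0 = 1$ and $\xi_i\eta_0 - \xi_0\eta_i = 0$ force $\xi = \eta = \pm(1, z_1, \dots, z_n)$ for some integers $z_i$. We can then write $z_iz_j = \xi_i\eta_j$ and $z_i = \xi_i\eta_0$.

\begin{proof}[Proof of Theorem~\ref{t:undec} a)]
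As in \cite{ckmvw}, we realise \eqref{eq:system} using Whitehead products. Take the wedge of spheres $S^2_0, \dots, S^2_n$ and $S^{2k-2}_0, \dots, S^{2k-2}_n$, with inclusions $\iota_i$ and $\iota'_j$. Form $B$ by attaching, for each $l$, a $2k$-cell along $\sum a^l_{ij}[\iota_i, \iota_j']$. Regard $\xi$ and $\eta$ as cohomology classes dual to the first and second families of spheres. Then $\xi^2 = \eta^2 = 0$. With suitable orientations of the top cells, the left sides of \eqref{eq:system} are the coordinates of $\xi\eta \in H^{2k}(B;\Z) = \Z^L$.

Whitehead products suspend trivially, so $\Sigma B$ is a wedge of spheres and we can compute $A(B)$ one cell at a time. The kernel of $r$ on $\wt K(S^{2j}) = \Z$ is $0$ for $j$ even, $2\Z$ for $j \equiv 1$ mod~$4$ and $\Z$ for $j \equiv 3$ mod~$4$. Put $\epsilon = 2$ if $k \equiv 2$ mod~$4$ and $\epsilon = 1$ if $k \equiv 0$ mod~$4$. Then $A(B)$ consists of the classes $x$ with $\ch(x) = 2\xi + \epsilon\eta$, for arbitrary integral $\xi$ and $\eta$. Lemma~\ref{l:exp}, applied to the trivial bundle, gives
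\begin{equation} \label{eq:bilinear}
c_k(x) = 2\epsilon\,(k-2)!\;\xi\eta.
\end{equation}

Let $E$ be pulled back along the collapse map $B \to \bigvee_l S^{2k}$ from the bundle which is $\epsilon(k-2)!\,b_l$ times $TS^{2k}$ in $\pi_{2k-1}(SO_{2k})$ on the $l$th sphere. Then $E$ is stably trivial and $e(E) = 2\epsilon(k-2)!\,b$. This class is divisible by $4$, so $E$ is turnable by Theorem~\ref{t:cnsy}. By Lemma~\ref{l:thomas} and \eqref{eq:bilinear}, $E$ has a complex structure if and only if \eqref{eq:system} has an integral solution. The orientation does not matter here, as we may replace $\xi$ by $-\xi$.
\end{proof}

\subsection{Almost quaternionic structures}
Let $BG := BSp_4 \times BSp_1$ and let $W \to BG$ be the real rank-$16$ bundle associated to the standard representation of $Sp_4 \cdot Sp_1$. Denote the Chern roots of the two universal bundles by $\pm x_1, \dots, \pm x_4$ and $\pm y$, and put $u := y^2 \in H^4(BG;\Z)$. The Chern roots of $W \otimes \C$ are $\pm x_i \pm y$, so
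\[ \ch(W \otimes \C) = 4\cosh y \sum_i \cosh x_i, \qquad e(W) = \pm\prod_i (x_i^2 - u). \]
For a map from a space to $BG$, the condition that $\ch(W \otimes \C)$ pulls back to $16$ in degrees at most $16$ reads $\sum_i \cosh x_i = 4/\cosh y$. Expanding, this is equivalent to
\begin{equation} \label{eq:sech}
\sum x_i^2 = -4u, \quad \sum x_i^4 = 20u^2, \quad \sum x_i^6 = -244u^3, \quad \sum x_i^8 = 5540u^4.
\end{equation}

\begin{lemma} \label{l:euler}
If $W$ pulls back to a stably trivial bundle along a map to $BG$, then the rational Euler class of the pull-back is $\pm 1024\,u^4$.
\end{lemma}

\begin{proof}
By \eqref{eq:sech}, the first four power sums of the classes $x_i^2 - u$ are $-8u$, $32u^2$, $-320u^3$ and $6656u^4$. By Newton's identities, their elementary symmetric functions are $-8u$, $16u^2$, $-64u^3$ and $-1024u^4$.
\end{proof}

The next lemma shows that all sufficiently divisible classes $u$ occur. Its proof is a standard argument in localisation theory.

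\begin{lemma} \label{l:realise}
There is an integer $n_0 \geq 1$ with the following property. For every complex $X$ of dimension at most $16$ and every $v \in H^4(X;\Z)$, there is a map $X \to BG$ along which $u$ pulls back rationally to $n_0v$ and $W$ pulls back to a stably trivial bundle.
\end{lemma}

\begin{proof}
The stable class of $W$ gives a map from $BG$ to the $16$th Postnikov section of $BSpin$. Let $Y$ be its homotopy fibre, which is $2$-connected. Then $W$ becomes stably trivial on any complex of dimension at most $16$ which maps to $Y$. Rationally, $BG$ and the Postnikov section are products of Eilenberg--MacLane spaces. So if we take $u$ to be the fundamental class, the equations \eqref{eq:sech} define a map $K(\Z,4) \to BG_\Q$, and this map lifts to $Y_\Q$.

The fibre of $Y \to Y_\Q$ has torsion homotopy groups. The successive obstructions to lifting further to $Y$ therefore lie in groups $\wt H^i(K(\Z,4);T)$ with $T$ torsion, and each comes from a finite subgroup of $T$. Consider the self-maps of $K(\Z,4)$ given by multiplication by positive integers. Their colimit $K(\Q,4)$ has trivial reduced homology with finite coefficients, and $K(\Z,4)$ has finite type. Hence each obstruction is killed by one of these self-maps. After finitely many steps we obtain an integer $n_0$ such that our map, precomposed with multiplication by $n_0$, lifts through the $16$th stage of the Moore--Postnikov tower of $Y \to Y_\Q$. Composing with $v \colon X \to K(\Z,4)$ gives a map which lifts to $Y$, as required.
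\end{proof}

\begin{lemma} \label{l:mfd}
Given an integral quartic form $\Phi$ on $\Z^n$ and an even integer $\chi$, one can construct a closed, $3$-connected, stably parallelisable $16$-manifold $M$ with $\chi(M) = \chi$, together with an isomorphism $H^4(M;\Z) \cong \Z^n$ under which $\int u^4 = 24\,\Phi(u)$.
\end{lemma}

\begin{proof}
Write $\Phi$ as a sum of terms $\pm u_{i_1}u_{i_2}u_{i_3}u_{i_4}$. By adding cancelling terms, we may assume that every variable occurs. Let $M_0$ be the connected sum of one copy of $(S^4)^4$ for each term, oriented according to its sign. Define $\phi \colon \Z^n \to H^4(M_0;\Z)$ by letting $\phi(u)$ have coordinates $(u_{i_1}, \dots, u_{i_4})$ on the corresponding summand. Then $\phi$ is split injective and $\int \phi(u)^4 = 24\,\Phi(u)$.

Perform framed surgeries \cite{km63} on $4$-spheres representing a basis for the kernel of the dual map $H_4(M_0) \to \Z^n$. The result is $3$-connected and stably parallelisable, with $H^4 \cong \Z^n$. The classes $\phi(u)$ extend over the trace of the surgeries, so the quartic form is unchanged. The Euler characteristic is even because $w_{16} = 0$. Connected sums with $S^8 \times S^8$ and $S^7 \times S^9$ change it by $2$ and $-2$, so we can make it equal to $\chi$.

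Such a manifold can be found algorithmically. Up to diffeomorphism, every closed smooth manifold is a non-singular real algebraic set defined over the real algebraic numbers, by the Nash--Tognoli theorem \cite[Ch.\ 14]{bcr} and Tarski's theorem. Each of the required properties can be certified by finite data, so a search through these sets terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undec} b)]
Fix $n_0$ as in Lemma~\ref{l:realise} and take any quadratic system. For each of its variables $z$, add variables and equations expressing the successive squares $z^2, z^4, \dots, z^{2^{n_0}}$. This does not affect solvability over $\Z$. Moreover, every solution of the enlarged system in $\frac1{n_0}\Z$ is integral, since $z^{2^{n_0}} \in \frac1{n_0}\Z$ forces the rational number $z$ to be an integer.

Homogenise the enlarged system with a new variable $u_0$ to obtain quadratic forms $Q_l(u)$. Put
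\[ \Phi(u) := u_0^4 + (n_0^4 + 1)\sum_l Q_l(u)^2, \]
and let $M$ be given by Lemma~\ref{l:mfd} with $\chi(M) = 1024 \cdot 24\, n_0^4$. We claim that $M$ is almost quaternionic if and only if the system has an integral solution.

Suppose that $M$ is almost quaternionic. As $M$ is $3$-connected, its structure group lifts to $Sp_4 \times Sp_1$. Since $\Phi \geq 0$, Lemma~\ref{l:euler} gives a class $u \in H^4(M;\Z)$ with $\Phi(u) = n_0^4$. This forces all $Q_l(u) = 0$ and $u_0 = \pm n_0$. So $u/u_0$ gives a solution in $\frac1{n_0}\Z$, which must be integral.

Conversely, an integral solution $z$ gives a class $v = (1,z) \in H^4(M;\Z)$ with $\Phi(n_0v) = n_0^4$. By Lemmas~\ref{l:realise} and~\ref{l:euler}, $W$ pulls back to a stably trivial bundle over $M$ with Euler number $\pm\chi(M)$. By Lemma~\ref{l:thomas} a), this bundle, suitably oriented, is isomorphic to $TM$.
\end{proof}

\begin{question}
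When $q$ is indefinite and $\beta \in \{2,3\}$, Theorem~\ref{t:alg} still decides the existence problem but Theorem~\ref{t:cong} does not apply. Which of these manifolds satisfy \eqref{eq:thomas} modulo every integer without being almost complex? In another direction, the analogue of Lemma~\ref{l:euler} in dimension $12$ leads to a cubic equation. Is the existence of an almost quaternionic structure decidable in that dimension?
\end{question}

\end{document}
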